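\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cc{\mathcal{C}}\def\ee{\mathcal{E}}\def\gG{\mathcal{G}}
\def\kk{\mathcal{K}}\def\oo{\mathcal{O}}\def\xx{\mathcal{X}}
\def\eps{\varepsilon}
\newcommand{\Ol}{\overline}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\sl #2}\smallskip}

\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{The radar ambiguity problem for almost every signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two signals are \emph{ambiguity partners} when their radar ambiguity functions have the same modulus. Signals with non-trivial partners are known to be dense, and generic uniqueness has so far been obtained in finite dimensional classes. We prove that almost every function in $L^2(\R^d)$, both in the sense of prevalence and in the sense of Baire, has only trivial partners. The same holds for time-limited signals, for band-limited signals and for infinite sequences. The last case answers a question of Bonami, Garrig\'os and Jaming.

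More generally, we determine all partners of almost every signal carried by an arbitrary measurable set. They are produced by linear operators that depend only on the set.

Finally, we show that the conclusion holds with probability one for natural Gaussian waveforms, and we exhibit one explicit function whose addition removes all non-trivial partners from every signal of positive Sobolev regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a phase retrieval problem one records the modulus of a transform of an unknown signal and asks how much of the signal is still determined; see \cite{GKR} for a survey. The transform considered here is quadratic and comes from radar. If a narrow band radar emits $u\in L^2(\R^d)$, its response to a delay $x$ and a Doppler shift $y$ is described by Woodward's \emph{ambiguity function} \cite{Wo,Wi},
\begin{equation}\label{amb}
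A(u)(x,y)=\int u(t)\,\Ol{u(t-x)}\,e^{-2\pi i y\cdot t}\,dt .
\end{equation}
The physical case is $d=1$. The function $A(u)$ determines $u$ up to a unimodular constant, but only $|A(u)|$ is observed.

\begin{problem}[Radar ambiguity]\label{pb1}
Describe the functions $v\in L^2(\R^d)$ for which $|A(v)|=|A(u)|$.
\end{problem}

We use the terminology of \cite{Ja,BGJ}. Such a function $v$ is a \emph{partner} of $u$. The functions
\begin{equation}\label{triv}
v(t)=c\,e^{2\pi i\omega\cdot t}\,u(\pm t-a),\qquad |c|=1,
\end{equation}
are the \emph{trivial partners} of $u$, and all other partners are \emph{strange}. Trains of pulses lead to a discrete version, introduced in \cite{GJP}.

\begin{problem}[Discrete radar ambiguity]\label{pb2}
For $a\in\ell^2(\Z^d)$, put $\mathcal A(a)(k,x)=\sum_j a_j\Ol{a_{j-k}}\,e^{2\pi i j\cdot x}$. Describe the sequences $b\in\ell^2(\Z^d)$ for which $|\mathcal A(b)|=|\mathcal A(a)|$.
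\end{problem}

Passing to Fourier series turns Problem \ref{pb2} into Problem \ref{pb1} on the torus $\T^d=(\R/\Z)^d$, with trivial partners again given by \eqref{triv}. We treat the two problems together and let $G$ denote either $\R^d$ or $\T^d$.

Problem \ref{pb1} goes back to Bueckner \cite{Bu} and de Buda \cite{dB}, who studied it for Hermite functions. Jaming \cite{Ja} considered compactly supported signals and described those partners for which $A(v)/A(u)$ depends on the delay only. Garrig\'os, Jaming and Poly \cite{GJP} showed that almost every sequence of a given finite length has only trivial partners. Bonami, Garrig\'os and Jaming \cite{BGJ} proved the same for Hermite functions of a given degree and for finite trains of short rectangular pulses. A generic result for finite cyclic signals is given in \cite{PMSA}. In all these generic results the signal depends on finitely many parameters.

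In infinite dimension the situation was unclear. It is shown in \cite{BGJ} that signals with strange partners are dense, both in $L^2(\R)$ and in $\ell^2(\Z)$. The conclusion of that paper suggests that they should nevertheless form a small subset of $\ell^2(\Z)$, and leaves the general continuous problem open. To our knowledge, no generic uniqueness theorem in either space has appeared since.

Our aim is to prove such a theorem. Let $\xx$ be a separable Banach space. A property holds for \emph{quasi-all} elements of $\xx$ if it holds on a dense $G_\delta$ set. It holds for \emph{almost all} elements if it holds on a Borel set $\gG$ for which there is an $\xx$-valued random variable $W$ such that
$$\P(u_0+W\in\gG)=1\qquad\text{for every }u_0\in\xx .$$
This is the notion of prevalence of Christensen \cite{Ch} and of Hunt, Sauer and Yorke \cite{HSY}. In finite dimension it means Lebesgue almost everywhere. Neither of the two notions implies the other.

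\medskip
\noindent{\bf Theorem A.} {\sl Almost all and quasi-all elements of each of the following spaces have only trivial partners:
\begin{enumerate}
\item[(i)] $L^2(\R^d)$;
\item[(ii)] the space of $u\in L^2(\R^d)$ that vanish outside a given non-empty connected open set, and the space of $u$ for which $\widehat u$ does so;
\item[(iii)] $\ell^2(\Z^d)$.
\end{enumerate}}
\medskip

No assumption is made on the partner, which ranges over the whole of $L^2(\R^d)$ or $\ell^2(\Z^d)$. The result also holds in the Sobolev spaces $H^\kappa(G)$ for every $\kappa>0$ (Remark \ref{sobolev}).

When the support has gaps, strange partners may be unavoidable. Let $E\subset G$ be measurable, and let $L^2(E)$ be the space of $u\in L^2(G)$ that vanish outside $E$. Denote by $\cc(E)$ the group of measurable unimodular functions $c$ on $E$ such that, for every $s\in G$,
\begin{equation}\label{CE}
c(t)\,\Ol{c(t-s)}\quad\text{is almost everywhere constant on }E\cap(E+s).
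\end{equation}
Then $cu$ is a partner of $u$ for every $u\in L^2(E)$. For instance, when $E=[0,1]\cup[3,4]$ one may give the two pieces of $u$ independent phases. These multipliers are the ones behind the restricted partners of \cite{Ja} and \cite[Section 3.2]{BGJ}. Generically there is no other source of strange partners.

\medskip
\noindent{\bf Theorem B.} {\sl Let $E\subset G$ have positive measure. For almost all and quasi-all $u\in L^2(E)$, the partners of $u$ in $L^2(G)$ are exactly the trivial partners of the functions $cu$, $c\in\cc(E)$.}
\medskip

The random variable $W$ may be taken to be a stationary Gaussian noise multiplied by an envelope. The same proof applies to the usual noise models.

\medskip
\noindent{\bf Theorem C.} {\sl Let $\kappa>0$ and let $Z$ be the centered, circular, complex stationary Gaussian process on $G$ with spectral density $(1+|y|^2)^{-\kappa-d/2}$. Let $\phi\in L^2(G)\setminus\{0\}$, $E=\{\phi\ne0\}$ and $u_0\in L^2(E)$, and assume that
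$$\int_{|\xi|>R}\bigl(|\widehat\phi|^2+|\widehat{u_0}|^2\bigr)=O(R^{-2\kappa}).$$
Then $u=u_0+\phi Z$ almost surely satisfies the conclusion of Theorem B. In particular, it almost surely has only trivial partners if $E$ is a connected open subset of $\R^d$ or if $E=\T^d$.}
\medskip

This covers a complex Ornstein--Uhlenbeck process cut off to a bounded interval. It also covers the sequences $\bigl(\gamma_j(1+j^2)^{-\alpha/2}\bigr)_{j\in\Z}$, where $\alpha>1/2$ and the $\gamma_j$ are independent standard complex Gaussians.

Uniqueness can also be enforced without randomness, by one perturbation that does not depend on the signal.

\medskip
\noindent{\bf Theorem D.} {\sl Let
$$w(t)=e^{-\pi|t|^2}\sum_{n\ge1}2^{-n}\exp\bigl(2\pi i\,2^{n^2}t_1\bigr),\qquad t\in\R^d .$$
For every $\kappa>0$, every $u_0\in H^\kappa(\R^d)$ and every $\delta\neq0$, the signal $u_0+\delta w$ has only trivial partners.}
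\medskip

The arguments of \cite{GJP,BGJ} start from a leading coefficient or from an endpoint of the support, and a general signal has neither. We look instead at large Doppler shifts. Suppose that $u$ contains faint copies of a signal $h$ at high frequencies where the rest of $u$ is fainter still. We then call $h$ a \emph{satellite} of $u$. Near these frequencies $|A(u)|^2$ is a small multiple of the spectrogram of $u$ with window $h$.

The main difficulty is that nothing is known about a partner $v$. It might create the same pattern through the interaction of two of its own high frequency parts. We exclude this by bounding the spectrum of $v$ in terms of the data. A convexity argument then identifies $v$. Lastly, Gaussian noise creates every possible satellite through its rare large values.

Adding a reference signal is the principle of holography (see \cite{Be} for its use in phase retrieval), and randomness is used to obtain uniqueness in \cite{Fa}. In those works the reference, or the random illumination, is part of the measuring device. Here it is part of the unknown, and $v$ is not assumed to contain it. Our estimates for large frequencies are in the spirit of the ``single big jump'' principle for heavy tailed distributions \cite{FKZ}.

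Section \ref{s:far} introduces satellites and shows what they impose on a partner. Section \ref{s:rigid} solves the ambiguity problem for signals with enough satellites and proves Theorem D. Section \ref{s:random} deals with random signals and proves Theorems A, B and C.

\section{The ambiguity function at high frequencies}\label{s:far}

\subsection{Basic identities}\

\noindent{\bf Notation.} The dual group of $G$ is $\Gamma=\R^d$ or $\Gamma=\Z^d$. In the second case integrals over $\Gamma$ are sums. We write $B(y,r)$ for closed balls in $\Gamma$, $B_r=B(0,r)$, and $\norm{\cdot}$ for $L^2$ norms. We put $\widehat f(y)=\int_G f(t)e^{-2\pi iy\cdot t}dt$ and
$$\tau_af(t)=f(t-a),\quad M_yf(t)=e^{2\pi iy\cdot t}f(t),\quad \check f(t)=f(-t),\quad \Delta_sf=f\,\Ol{\tau_sf}.$$

For $f,g\in L^2(G)$, the cross ambiguity function is the continuous function on $G\times\Gamma$ given by
\begin{equation}\label{cross}
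A(f,g)(x,y)=\int_G f(t)\Ol{g(t-x)}e^{-2\pi iy\cdot t}dt=\int_\Gamma\widehat f(\xi+y)\Ol{\widehat g(\xi)}e^{2\pi i\xi\cdot x}d\xi .
\end{equation}
Thus $A(f)=A(f,f)$ and $A(f)(s,\cdot)=\widehat{\Delta_sf}$. Since $A(f)(0,0)=\norm f^2$, partners have the same norm. The following facts are classical, and follow from changes of variables and Plancherel's theorem (see \cite{Gr} and \cite[Section 2]{DJLT}). We have $\norm{A(f,g)}=\norm f\norm g$, $|A(f,g)|=|A(\check g,\check f)|$,
\begin{equation}\label{mod}
\begin{split}
A(M_\eta f,g)(x,y)&=A(f,g)(x,y-\eta),\\
A(f,M_\eta g)(x,y)&=e^{2\pi i\eta\cdot x}A(f,g)(x,y+\eta),
\end{split}
\end{equation}
and
\begin{equation}\label{fourier}
\iint_{G\times\Gamma}|A(f,g)(x,y)|^2e^{2\pi i(y\cdot s-\eta\cdot x)}\,dx\,dy=A(f)(s,\eta)\,\Ol{A(g)(s,\eta)} .
\end{equation}

We shall work with the Doppler profile
$$H_f(y)=\int_G|A(f)(x,y)|^2dx=\int_\Gamma|\widehat f(\xi+y)|^2|\widehat f(\xi)|^2d\xi .$$
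It is even and integrable, and partners have the same profile. We also note that if $F,\beta\ge0$ on $\Gamma$ and $\beta$ vanishes outside $B_{r_0}$, then
\begin{equation}\label{smooth}
\Bigl(\int_\Gamma\beta\Bigr)\int_{B(y,r)}F\le\int_{B(y,r+r_0)}F*\beta .
\end{equation}

\subsection{Satellites}
For $y\in\Gamma$ and $r>0$, put
$$N_{y,r}(f)=\Bigl(\int_{B(y,r)}H_f*H_f\Bigr)^{1/2}.$$
This is the $L^2$ norm of $\widehat f(\xi_1)\widehat f(\xi_2)\widehat f(\xi_3)\widehat f(\xi_4)$ on the set where $|\xi_1-\xi_2+\xi_3-\xi_4-y|\le r$. It follows that
\begin{gather}
|N_{y,r}(f)-N_{y,r}(g)|\le4\max(\norm f,\norm g)^3\,\norm{f-g},\label{lip}\\
\int_{|y|>R}H_f*H_f\le4\norm f^6\int_{|\xi|>R/4}|\widehat f|^2 .\label{tail}
\end{gather}

\medskip
\noindent{\bf Definition.} {\sl Let $u,h\in L^2(G)$. We say that $h$ is a \emph{satellite} of $u$ if there are $y_n\in\Gamma$ and $\eps_n\in\C\setminus\{0\}$, with $|y_n|\to\infty$ and $\eps_n\to0$, such that $u_n=u-\eps_nM_{y_n}h$ satisfies
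$$N_{y_n,r}(u_n)=o(|\eps_n|)\qquad\text{for every }r>0 .$$}

For an integer $j\ge1$, let $\oo(h,j)$ be the set of $u\in L^2(G)$ for which there are $y\in\Gamma$ and $\eps\in\C$ with
\begin{equation}\label{Ohj}
|y|>j,\qquad 0<|\eps|<1/j,\qquad N_{y,j}(u-\eps M_yh)<|\eps|/j .
\end{equation}
Clearly $h$ is a satellite of $u$ if and only if $u\in\oo(h,j)$ for all $j$.

\begin{lemma}\label{closed}
The sets $\oo(h,j)$ are open, and the satellites of a given $u$ form a closed subset of $L^2(G)$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{lip}. If $\norm{h-h'}\le1$ and $|\eps|\le1$, then \eqref{lip} also gives
$$N_{y,j}(u-\eps M_yh)\le N_{y,j}(u-\eps M_yh')+C|\eps|\norm{h-h'},$$
where $C$ depends only on $\norm u$ and $\norm h$. Hence $u\in\oo(h',2j)$ implies $u\in\oo(h,j)$ when $h'$ is close enough to $h$.
\end{proof}

\subsection{Persistence of satellites in ambiguity partners}
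The following result is the basis of the paper.

\begin{theorem}\label{far}
Let $h$ be a satellite of $u\ne0$, and let $v\in L^2(G)$ be a partner of $u$. Then there are $k,\ell\in L^2(G)$ such that, everywhere on $G\times\Gamma$,
\begin{equation}\label{split}
|A(h,u)|^2=|A(k,v)|^2+|A(\ell,\check v)|^2\qquad\text{and}\qquad A(k,v)\,A(\ell,\check v)=0 .
\end{equation}
In particular $\norm h^2=\norm k^2+\norm\ell^2$ and
\begin{equation}\label{splitF}
A(h)\Ol{A(u)}=A(k)\Ol{A(v)}+A(\ell)\Ol{A(\check v)} .
\end{equation}
\end{theorem}

\begin{proof}
The last two identities follow from \eqref{split} and \eqref{fourier}, so we only prove \eqref{split}. We may assume that $\norm u=\norm v=1$. Let $y_n,\eps_n,u_n$ be as in the definition, and put
$$P=|\widehat v|^2,\qquad H=H_u=H_v=P*\check P .$$
Fix $r_0$ such that $\beta=P\chi_{B_{r_0}}$ has integral larger than $1/2$. Then $\int_{B_{2r_0}}H>1/4$. For a function $F$ on $G\times\Gamma$ we write
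$$F^{(n)}(x,y)=\eps_n^{-1}F(x,y_n+y),$$
and for a function $F$ on $\Gamma$ we write $F^R=F\chi_{\{|y|>R\}}$.

\step1{The function $A(u)$ near $y_n$.}

Since $u_n\to u$, we have $H_{u_n}\to H$ in $L^1(\Gamma)$. So $\int_{B_{2r_0}}H_{u_n}>1/4$ for large $n$, and \eqref{smooth} gives
$$\norm{A(u_n)^{(n)}}^2_{L^2(G\times B_r)}=|\eps_n|^{-2}\int_{B(y_n,r)}H_{u_n}\le4|\eps_n|^{-2}N_{y_n,r+2r_0}(u_n)^2\to0 .$$
Next,
\begin{equation}\label{expand}
A(u)=A(u_n)+\eps_nA(M_{y_n}h,u)+\Ol{\eps_n}A(u_n,M_{y_n}h).
\end{equation}
By \eqref{mod}, the second term contributes exactly $A(h,u)$ to $A(u)^{(n)}$. The contribution of the third has modulus $|A(u_n,h)(x,2y_n+y)|$. This tends to $0$ in $L^2(G\times B_r)$, because $A(u_n,h)$ converges in $L^2(G\times\Gamma)$ and $|y_n|\to\infty$. Therefore, for every $r$,
\begin{equation}\label{ufar}
A(u)^{(n)}\to A(h,u)\quad\text{in }L^2(G\times B_r).
\end{equation}
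As $H$ is even, we deduce that
\begin{equation}\label{Hloc}
\limsup_n|\eps_n|^{-2}\int_{B(\pm y_n,r)}H\le\norm h^2 .
\end{equation}

\step2{An estimate for the tail of $H$.}

Let $K_n(y)=2|\eps_n|^{-2}\int_G|A(u)-A(u_n)|^2(x,y)\,dx$. By \eqref{expand}, $\int K_n\le C$ for a constant $C$ independent of $n$. We have $H^R\le2H_{u_n}^R+|\eps_n|^2K_n$, whence
$$H^R*H^R\le4H_{u_n}*H_{u_n}+4|\eps_n|^2K_n*H_{u_n}^R+|\eps_n|^4K_n*K_n .$$
We integrate over $B(y_n,r)$. The first term gives $o(|\eps_n|^2)$ by hypothesis, and the last gives $O(|\eps_n|^4)$. Thus, for all $r$ and $R$,
\begin{equation}\label{HH}
\limsup_n|\eps_n|^{-2}\int_{B(y_n,r)}H^R*H^R\le4C\int_\Gamma H^R .
\end{equation}

\step3{Two estimates for $v$.}

Since $P*\check\beta\le H$, it follows from \eqref{smooth} and \eqref{Hloc} that, for every $r$,
\begin{equation}\label{Ploc}
\limsup_n|\eps_n|^{-2}\int_{B(\pm y_n,r)}P\le2\norm h^2 .
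\end{equation}

For $R>r_0$, write $v=v_\flat+v_\sharp$, where $\widehat{v_\flat}=\widehat v\,\chi_{B_R}$. The function $P^R*\check\beta$ is at most $H$ and vanishes on $B_{R-r_0}$. Hence it is at most $H^{R-r_0}$, and so is its reflection. Convolving these two inequalities, we obtain
$$H_{v_\sharp}*(\beta*\check\beta)\le H^{R-r_0}*H^{R-r_0}.$$
Now \eqref{smooth} and \eqref{HH} give, for every $r$,
\begin{equation}\label{sharp}
\limsup_n\norm{A(v_\sharp)^{(n)}}^2_{L^2(G\times B_r)}\le16C\int_\Gamma H^{R-r_0}.
\end{equation}
The right hand side tends to $0$ as $R\to\infty$.

\step4{The function $A(v)$ near $y_n$.}

Put $k_n=\eps_n^{-1}M_{-y_n}v$ and $k_n'=\Ol{\eps_n}^{\,-1}M_{y_n}v$. By \eqref{Ploc}, we may pass to a subsequence along which $\widehat{k_n}$ and $\widehat{k_n'}$ converge weakly in every $L^2(B_r)$. The bound in \eqref{Ploc} does not depend on $r$, so the limits are the Fourier transforms of two functions $k,k'\in L^2(G)$.

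We have
$$A(v)=A(v,v_\flat)+A(v_\flat,v)-A(v_\flat)+A(v_\sharp),$$
and $A(v_\flat)(x,y)=0$ for $|y|>2R$. So, on $G\times B_r$ and for large $n$, \eqref{mod} gives
$$A(v)^{(n)}=A(k_n,v_\flat)+e^{-2\pi iy_n\cdot x}A(v_\flat,k_n')+A(v_\sharp)^{(n)} .$$
By the second formula in \eqref{cross}, $A(k_n,v_\flat)$ and $A(v_\flat,k_n')$ only involve $\widehat{k_n}$ and $\widehat{k_n'}$ on $B_{R+r}$. They therefore converge pointwise and boundedly on $G\times B_r$, to $A(k,v_\flat)$ and $A(v_\flat,k')$ respectively.

Put $a=A(k,v)$ and $b=A(v,k')$. For every compact $K\subset G\times\Gamma$ we get, using \eqref{sharp},
$$\limsup_n\norm{A(v)^{(n)}-a-e^{-2\pi iy_n\cdot x}b}_{L^2(K)}\le(\norm k+\norm{k'})\norm{v_\sharp}+\Bigl(16C\int H^{R-r_0}\Bigr)^{1/2}.$$
The left hand side does not depend on $R$, so it is $0$.

\step5{Separation of the two terms.}

Since $|A(v)^{(n)}|=|A(u)^{(n)}|$, Step 4 and \eqref{ufar} show that
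$$|a|^2+|b|^2-|A(h,u)|^2+2\,\mathrm{Re}\bigl(a\Ol b\,e^{2\pi iy_n\cdot x}\bigr)\to0\quad\text{in }L^1_{\rm loc}(G\times\Gamma).$$
Let $\varphi$ be continuous with compact support. We integrate this against $\varphi$, then against $\varphi\,e^{-2\pi iy_n\cdot x}$, and apply the Riemann--Lebesgue lemma. The first integral gives $|a|^2+|b|^2=|A(h,u)|^2$ and the second gives $a\Ol b=0$. These identities hold everywhere by continuity. Taking $\ell(t)=k'(-t)$, we have $|b|=|A(\ell,\check v)|$, and \eqref{split} follows.
\end{proof}

\section{The ambiguity problem for signals with satellites}\label{s:rigid}

\subsection{One Gaussian satellite}
In this subsection $G=\R^d$ and $g(t)=e^{-\pi|t|^2}$.

\begin{proposition}\label{gauss}
If $g$ is a satellite of $u$, then $u$ has only trivial partners.
\end{proposition}

\begin{proof}
We may assume that $u\ne0$. Let $v$ be a partner, and let $k,\ell$ be given by Theorem \ref{far} with $h=g$. Up to a factor that does not vanish, $A(g,u)(x,y)$ is the entire function
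$$\int\Ol{u(t)}\,e^{-\pi|t|^2-2\pi t\cdot(x+iy)}\,dt$$
of $x+iy\in\C^d$, which is not identically $0$. So the set $\{A(g,u)\ne0\}$ is connected. By \eqref{split}, it is the disjoint union of the open sets $\{A(k,v)\neq0\}$ and $\{A(\ell,\check v)\ne0\}$. One of them is therefore empty. Replacing $v$ by $\check v$ if necessary, we may assume that
$$|A(g,u)|=|A(k,v)| .$$
Then $\norm k=\norm g$ and $A(g)\Ol{A(u)}=A(k)\Ol{A(v)}$. As $|A(u)|=|A(v)|\neq0$ near the origin, we have $|A(k)|=|A(g)|$ there.

Let $Y,Y'$ be independent random vectors with density $|k|^2/\norm k^2$. The characteristic function of $Y-Y'$ is $|A(k)(0,\cdot)|^2/\norm k^4$. It is smooth near $0$, so $Y-Y'$ has finite second moments, which are given by its Hessian at $0$. Thus $|k|^2$ has the same variance as $|g|^2$. The same argument on the set $y=0$ shows that $|\widehat k|^2$ has the same variance as $|\widehat g|^2$. So, for suitable $a$ and $\omega$, equality holds in Heisenberg's inequality
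$$\int|t-a|^2|k(t)|^2dt+\int|\xi-\omega|^2|\widehat k(\xi)|^2d\xi\ge\frac d{2\pi}\norm k^2 .$$
This forces $k=cM_\omega\tau_ag$ with $|c|=1$.

Put $v'=\tau_{-a}M_{-\omega}v$. Then $|A(g,v')|=|A(k,v)|=|A(g,u)|$. Since $A(g)$ has no zeros, \eqref{fourier} gives $A(v')=A(u)$. Hence $v'$ is a unimodular multiple of $u$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $e_1,\dots,e_d$ be the standard basis. Put $y_0=0$ and $f_0=u_0$, and for $m\geq1$ put $y_m=2^{m^2}e_1$ and $f_m=\delta2^{-m}g$. Then $u=u_0+\delta w=\sum_{m\ge0}M_{y_m}f_m$. With $\eps_n=\delta2^{-n}$ we have, for $n\geq1$,
$$u_n=u-\eps_nM_{y_n}g=\sum_{m\ne n}M_{y_m}f_m .$$
Let $u_n'$ be obtained from this sum by restricting each $\widehat{f_m}$ to the ball of radius $|y_n|/10$ centered at $0$. Since $\sum\norm{f_m}_{H^\kappa}<\infty$, we have $\norm{u_n-u_n'}=O(2^{-\kappa n^2})$.

For $m>n$, the point $y_m$ is an integer multiple of $y_{n+1}$, and $4|y_{n-1}|\le|y_n|/10$ for large $n$. So, if $\xi_1,\dots,\xi_4$ lie in the spectrum of $u_n'$, then $\xi_1-\xi_2+\xi_3-\xi_4$ is within $|y_n|/2$ of an integer multiple of $y_{n+1}$. Its distance to $y_n$ is then at least $|y_n|/2$. Thus, for fixed $r$ and large $n$, we have $N_{y_n,r}(u_n')=0$, and \eqref{lip} gives
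$$N_{y_n,r}(u_n)=O(2^{-\kappa n^2})=o(|\eps_n|).$$
So $g$ is a satellite of $u$, and Proposition \ref{gauss} applies.
\end{proof}

The same idea shows that any family of signals depending continuously on finitely many parameters can be moved off the exceptional set by an arbitrarily small translation.

\begin{proposition}\label{compact}
Let $\kk\subset L^2(\R^d)$ be a countable union of compact sets. For quasi-all $w\in L^2(\R^d)$, no element of $\kk+w$ has a strange partner.
\end{proposition}

\begin{proof}
We may assume that $\kk$ is compact. Let $U_j$ be the set of $w$ for which a single pair $(y,\eps)$ satisfies \eqref{Ohj}, with $h=g$, for all $u\in\kk+w$. It is open by \eqref{lip} and compactness. Given $w_0$ and $0<\eps<1/j$, \eqref{tail} shows that $N_{y,j}\to0$ uniformly on $\kk+w_0$ as $|y|\to\infty$. So $w_0+\eps M_yg\in U_j$ for large $y$, and $U_j$ is dense. If $w\in\bigcap_jU_j$, then $g$ is a satellite of every element of $\kk+w$.
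\end{proof}

\subsection{Signals with an arbitrary support}
We return to a general $G$, and fix a measurable set $E\subset G$ of positive measure. Its \emph{support} is the set of points all of whose neighborhoods meet $E$ in a set of positive measure. We say that $u$ is \emph{asymmetric} if $|u|$ is invariant under no map $t\mapsto\pm t+a$ other than the identity.

\begin{theorem}\label{rigid}
Let $u\in L^2(E)$ be asymmetric and non-zero almost everywhere on $E$. Assume that every $h\in L^2(E)$ is a satellite of $u$. Then the partners of $u$ are exactly the trivial partners of the functions $cu$, $c\in\cc(E)$.
\end{theorem}

\begin{proof}
If $c\in\cc(E)$, then $\Delta_s(cu)$ is a unimodular multiple of $\Delta_su$ for each $s$, so $cu$ is a partner of $u$. Conversely, let $v$ be a partner. Put $\rho=|u|^2$ and $\rho'=|v|^2$, so that $|\widehat\rho|=|\widehat{\rho'}|$.

\step1{Determination of $|v|$.}

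On $L^1(G)$ we consider the scalar product
$$\langle f_1,f_2\rangle_*=\int_\Gamma\widehat{f_1}(\eta)\,\Ol{\widehat{f_2}(\eta)}\,e^{-|\eta|^2}d\eta .$$
The functions $\rho$, $\rho'$, $\check\rho'$ and their translates all have the same norm. For $f\in\{\rho,\rho',\check\rho'\}$ and $a\in G$, put
$$D_f(a)=\norm{\tau_a\rho-f}_*^2=2\norm\rho_*^2-2\,\mathrm{Re}\,\langle\tau_a\rho,f\rangle_* .$$
The function $D_f$ is continuous and bounded. When $G=\R^d$, it tends to $2\norm\rho_*^2>0$ at infinity.

Let $h\in L^2(E)$, let $k,\ell$ be given by Theorem \ref{far}, and let $t_0\in G$. At zero delay, \eqref{splitF} reads
$$\widehat{|h|^2}\;\Ol{\widehat\rho}=\widehat{|k|^2}\;\Ol{\widehat{\rho'}}+\widehat{|\ell|^2}\;\Ol{\widehat{\check\rho'}} .$$
We multiply by $\widehat\rho(\eta)e^{2\pi i\eta\cdot t_0}e^{-|\eta|^2}$, integrate in $\eta$ and take real parts. Using $\norm h^2=\norm k^2+\norm\ell^2$, we obtain
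\begin{equation}\label{convex}
\int D_\rho(t-t_0)|h(t)|^2dt=\int D_{\rho'}(t-t_0)|k(t)|^2dt+\int D_{\check\rho'}(t-t_0)|\ell(t)|^2dt .
\end{equation}

Choose $t_0$ in the support of $E$ and take for $h$ a unit vector supported very near $t_0$. The left hand side is then as small as we wish. So one of $D_{\rho'}$ and $D_{\check\rho'}$ has infimum $0$, and this infimum is attained. In other words, $\rho'$ or $\check\rho'$ is a translate of $\rho$. Replacing $v$ by a trivial partner, we assume from now on that $|v|=|u|$.

We may apply Theorem \ref{far} and \eqref{convex} to this new $v$, with $\rho'=\rho$. Since $u$ is asymmetric, $D_{\check\rho}$ is bounded below by a positive constant, and so is $D_\rho$ outside any neighborhood of $0$.

\step2{Satellites concentrated at two points.}

Call $s\in G$ \emph{admissible} if $G=\R^d$ and $s\ne0$, or if $G=\T^d$ and $\eta\mapsto e^{2\pi i\eta\cdot s}$ is injective on $\Z^d$. Admissible points are dense and satisfy $2s\ne0$. Fix an admissible $s$ with $\Delta_su\ne0$, and a point $t_0$ in the support of $E\cap(E+s)$.

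For $0<\lambda<1$, choose a unit vector $\psi\ge0$ in $L^2(E\cap(E+s))$, supported near $t_0$. We take its support of diameter at most $\lambda$, and so close to $t_0$ that $D_\rho(\cdot-t_0)\le\lambda^2$ on it. Put
$$h=\psi+\lambda\,\tau_{-s}\psi\in L^2(E).$$
For small $\lambda$ the functions $\tau_{-s}\psi$, $\psi$, $\tau_s\psi$ have disjoint supports, so $\Delta_sh=\lambda\psi^2$. Therefore, as $\lambda\to0$,
\begin{equation}\label{hlim}
\lambda^{-1}A(h)(s,\eta)\to e^{-2\pi i\eta\cdot t_0}.
\end{equation}

The left hand side of \eqref{convex} is $O(\lambda^2)$. Hence, for every neighborhood $V$ of $t_0$,
$$\norm\ell^2=O(\lambda^2)\qquad\text{and}\qquad\int_{G\setminus V}|k|^2=O(\lambda^2),$$
while $\norm k\le\norm h\le2$. In particular $\lambda^{-1}A(\ell)\to0$. By the Cauchy--Schwarz inequality, the integral of $|\Delta_sk|$ outside $V\cup(V+s)$ is $O(\lambda^2)$. If $V$ is small, then $t$ and $t-s$ never both belong to $V$, so that $\norm{\Delta_sk}_{L^1}=O(\lambda)$. Thus $\lambda^{-1}\Delta_sk$ is bounded in $L^1$ and concentrates at the two points $t_0$ and $t_0+s$. Along a subsequence there are then $\alpha,\alpha'\in\C$ such that, for all $\eta$,
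$$\lambda^{-1}A(k)(s,\eta)\to e^{-2\pi i\eta\cdot t_0}\bigl(\alpha+\alpha'\zeta^{-1}\bigr),\qquad\text{where }\zeta=e^{2\pi i\eta\cdot s}.$$
Dividing \eqref{splitF} by $\lambda$ and using \eqref{hlim}, we get
\begin{equation}\label{rel1}
\Ol{A(u)(s,\eta)}=(\alpha+\alpha'\zeta^{-1})\,\Ol{A(v)(s,\eta)} .
\end{equation}

We now repeat the argument with $h=\lambda\psi+\tau_{-s}\psi$, and with $t_0-s$ in place of $t_0$ in \eqref{convex}. We still have $\Delta_sh=\lambda\psi^2$, but $\lambda^{-1}\Delta_sk$ now concentrates at $t_0-s$ and $t_0$. This gives $\beta,\beta'\in\C$ such that, for all $\eta$,
\begin{equation}\label{rel2}
\Ol{A(u)(s,\eta)}=(\beta+\beta'\zeta)\,\Ol{A(v)(s,\eta)} .
\end{equation}

\step3{Determination of the phase of $v$.}

We claim that $\Delta_sv$ is a unimodular multiple of $\Delta_su$. As these two functions have the same modulus, the claim follows from \eqref{rel1} when $\alpha'=0$.

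Assume that $\alpha'\ne0$. On the non-empty open set $\Omega=\{\eta:A(v)(s,\eta)\ne0\}$, the relations \eqref{rel1} and \eqref{rel2} give
$$\beta'\zeta^2+(\beta-\alpha)\zeta-\alpha'=0 .$$
So $\zeta$ takes at most two values on $\Omega$. This is impossible when $G=\R^d$. When $G=\T^d$, it shows that $\Omega$ has at most two points, and the claim is clear if it has only one. Otherwise, let $c_1,c_2$ and $c_1',c_2'$ be the Fourier coefficients of $\Delta_su$ and of $\Delta_sv$ at these two points. All other coefficients vanish, and $|c_i|=|c_i'|$. From $|\Delta_su|^2=|\Delta_sv|^2$ we get $c_1\Ol{c_2}=c_1'\Ol{c_2'}$. Hence $c_1'/c_1=c_2'/c_2$, and the claim is proved.

The claim is obvious when $\Delta_su=0$, so it holds for all admissible $s$. Since $\Delta_su$ and $\Delta_sv$ depend continuously on $s$ in $L^1(G)$, it holds for all $s\in G$. This says precisely that the unimodular function $c=v/u$ on $E$ satisfies \eqref{CE}.
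\end{proof}

\subsection{Connected supports}

\begin{lemma}\label{connected}
Assume that $E\subset\R^d$ has connected support, or that $E=\T^d$. Then every $c\in\cc(E)$ has the form $c(t)=c_0e^{2\pi i\omega\cdot t}$ with $|c_0|=1$ and $\omega\in\Gamma$.
\end{lemma}

\begin{proof}
If $E=\T^d$, then $c$ is an eigenfunction of every translation, so it has a single non-zero Fourier coefficient.

Let now $E\subset\R^d$, and let $m(s)$ be the constant in \eqref{CE}. Choose $F\subset E$ of finite positive measure. For small $s$ we have $m(s)=A(c\chi_F)(s,0)/A(\chi_F)(s,0)$, so $m$ is continuous near $0$. For small $s$ and $s'$, the set $F\cap(F+s)\cap(F+s+s')$ has positive measure, which gives $m(s+s')=m(s)m(s')$. Hence there are $\omega\in\R^d$ and $\delta>0$ such that $m(s)=e^{2\pi i\omega\cdot s}$ for $|s|<\delta$.

By Fubini's theorem, $M_{-\omega}c$ is then almost everywhere constant on the intersection of $E$ with any open ball of diameter $\delta$. When the center of the ball runs over the support of $E$, this value is a locally constant function of the center. So it is constant.
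\end{proof}

\section{Random signals}\label{s:random}

\subsection{A set of signals for which the problem is solved}
For $u\in L^2(E)$ and $\rho=|u|^2$, put
$$\Theta(u)=\mathrm{Im}\Bigl(\widehat\rho(e_1)^2\,\Ol{\widehat\rho(2e_1)}\Bigr)\prod_{i=1}^d|\widehat\rho(e_i)|^2 .$$
This is a continuous homogeneous real polynomial on $L^2(E)$. Let $\gG(E)$ be the set of $u\in L^2(E)$ such that
\begin{enumerate}
\item[(a)] $u\ne0$ almost everywhere on $E$;
\item[(b)] $\Theta(u)\ne0$;
\item[(c)] every $h\in L^2(E)$ is a satellite of $u$.
\end{enumerate}

\begin{lemma}\label{Gdelta}
The set $\gG(E)$ is a $G_\delta$ subset of $L^2(E)$, and its elements satisfy the conclusion of Theorem B. Moreover, $\Theta$ is not identically $0$ on $L^2(E)$.
\end{lemma}

\begin{proof}
Condition (a) says that, for every $j$, the set $\{t\in E:|t|\le j,\ u(t)=0\}$ has measure less than $1/j$. For each $j$ this is an open condition. Condition (b) is open. By Lemma \ref{closed}, condition (c) says that $u\in\oo(h,j)$ for all $j$ and all $h$ in a countable dense subset of $L^2(E)$. So $\gG(E)$ is a $G_\delta$ set.

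If $\rho(t)=\rho(a-t)$, then $e^{\pi ia\cdot y}\widehat\rho(y)$ is real for all $y$ (on the torus we lift $a$ to $\R^d$), and the first factor of $\Theta(u)$ vanishes. If $\rho=\tau_a\rho$ with $a\ne0$ and $\rho\neq0$, then $G=\T^d$ and $\widehat\rho(e_i)=0$ for some $i$. Thus (b) implies that $u$ is asymmetric, and Theorem \ref{rigid} applies.

Finally, choose $t',t''$ in the support of $E$ such that $\theta=2\pi(t''-t')\cdot e_1$ is not in $\pi\Z$, and let $\rho$ concentrate to $2\delta_{t'}+\delta_{t''}$. In the limit $|\widehat\rho(e_i)|\ge1$, and the first factor of $\Theta$ becomes
$$\mathrm{Im}\bigl((2+e^{-i\theta})^2(2+e^{2i\theta})\bigr)=-4\sin\theta\,(1-\cos\theta)\ne0 .\qedhere$$
\end{proof}

\subsection{Satellites of a Gaussian noise}
Let $S:[0,\infty)\to(0,\infty)$ be non-increasing, with $\int_\Gamma S(|y|)dy<\infty$. Let $Z$ be the centered, circular, complex stationary Gaussian process with spectral density $S(|y|)$. For $\phi\in L^2(E)$, the operator
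$$Tf(t)=\phi(t)\int_\Gamma S(|y|)^{1/2}f(y)\,e^{2\pi iy\cdot t}dy$$
is Hilbert--Schmidt from $L^2(\Gamma)$ to $L^2(E)$. For any orthonormal basis $(f_i)$ of $L^2(\Gamma)$, the random signal $\phi Z$ has the law of
\begin{equation}\label{series}
\sum_i\gamma_i\,Tf_i ,
\end{equation}
where the $\gamma_i$ are independent standard complex Gaussians, so that $\P(|\gamma_i|^2>x)=e^{-x}$.

\begin{theorem}\label{noise}
Let $u_0,\phi\in L^2(E)$, with $\phi\ne0$ almost everywhere on $E$. Put $u=u_0+\phi Z$ and $\ee(R)=\E\int_{|\xi|>R}|\widehat u|^2$. If
\begin{equation}\label{hyp}
\liminf_{R\to\infty}\frac{\ee(R/16)}{R^d\,S(R)\log R}=0,
\end{equation}
then $u\in\gG(E)$ almost surely.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the set of functions $h=\phi p$, where $\widehat p$ is bounded, compactly supported and not $0$. It is dense in $L^2(E)$. Indeed, if $f\in L^2(E)$ is orthogonal to $\mathcal D$, then the integrable function $f\Ol\phi$ has zero Fourier transform, so $f=0$.

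For $h=\phi p\in\mathcal D$ and $y\in\Gamma$, put
$$f_y(\xi)=S(|\xi|)^{-1/2}\,\widehat p(\xi-y),\qquad\sigma_y=\norm{f_y}^{-1}.$$
Then $\sigma_yf_y$ is a unit vector and $T(\sigma_yf_y)=\sigma_yM_yh$.

\step1{Conditions (a) and (b).}

By Lemma \ref{Gdelta}, there is $h\in\mathcal D$ with $\Theta(h)\ne0$. Since $p$ is real analytic, $h\ne0$ almost everywhere on $E$. Using \eqref{series} with a basis that contains $\sigma_0f_0$, we write $u=u'+\gamma\sigma_0h$, with $\gamma$ independent of $u'$. Fix $u'$.

The sets $\{t\in E:u'(t)+zh(t)=0\}$, $z\in\C$, are essentially disjoint, so only countably many of them have positive measure. Also, $z\mapsto\Theta(u'+zh)$ is a real polynomial on $\C$ whose leading part is $\Theta(zh)=|z|^{6+4d}\Theta(h)$. Its zero set is therefore negligible. Thus (a) and (b) hold almost surely.

\medskip
By Lemma \ref{closed}, it remains to prove that $\P(u\in\oo(h,j))=1$ for fixed $h=\phi p\in\mathcal D$ and $j\geq1$. Below, $R$ tends to infinity along a sequence that realizes \eqref{hyp}, and constants do not depend on $R$.

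\step2{Large coefficients.}

Fix an integer $r\ge j$ such that $\widehat p$ vanishes outside $B_r$, and let
$$\Lambda=\{y\in3r\Z^d:\ R/2\le|y|\le3R/4\}.$$
The cardinality $|\Lambda|$ is comparable to $R^d$. The balls $B(y,r)$, $y\in\Lambda$, are disjoint, and they lie in $\{R/4<|\xi|\le R\}$ for large $R$. So the vectors $\sigma_yf_y$, $y\in\Lambda$, are orthonormal, and
$$S(R)\le\sigma_y^2\norm p^2\le S(R/4)\le CR^{-d}.$$
We complete them to a basis in \eqref{series}. For each $y\in\Lambda$ we may then write
$$u=u^{(y)}+\eps_yM_yh,\qquad\eps_y=\gamma_y\sigma_y,$$
where the $\gamma_y$ are independent, and $u^{(y)}$ is independent of $\gamma_y$.

Call $y$ \emph{large} if $\frac12\log R\le|\gamma_y|^2\le\log R$. This event has probability $q=R^{-1/2}-R^{-1}$. When it occurs,
\begin{equation}\label{size}
c_1S(R)\log R\le|\eps_y|^2\le CR^{-d}\log R,
\end{equation}
for some constant $c_1>0$. The number $L$ of large points is binomial, with mean $q|\Lambda|\to\infty$. By Chebyshev's inequality, $\P(L>q|\Lambda|/2)\to1$.

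\step3{Control of the background.}

Call $y$ \emph{noisy} if $N_{y,j}(u^{(y)})^2\ge j^{-2}c_1S(R)\log R$. This event is independent of $\gamma_y$.

Recall that $N_{y,j}(f)$ is the $L^2$ norm of $\widehat f^{\,\otimes4}$ on a fixed set. For fixed $u^{(y)}$, the function $\widehat u^{\,\otimes4}$ is a polynomial in $\gamma_y$, which does not involve $\Ol{\gamma_y}$ and whose constant term is $\widehat{u^{(y)}}^{\otimes4}$. Since the powers of $\gamma_y$ are orthogonal,
$$\E\,N_{y,j}(u^{(y)})^2\le\E\,N_{y,j}(u)^2 .$$
We sum over $y\in\Lambda$ and use \eqref{tail}:
$$\sum_{y\in\Lambda}\E\,N_{y,j}(u^{(y)})^2\le4\,\E\Bigl(\norm u^6\int_{|\xi|>R/16}|\widehat u|^2\Bigr)\le C\,\ee(R/16).$$
For the last inequality we used the Cauchy--Schwarz inequality, the finiteness of $\E\norm u^{12}$, and the bound $\E\norm Y^4\le3(\E\norm Y^2)^2$, which holds for every Gaussian vector $Y$ in a Hilbert space, centered or not. By Markov's inequality and \eqref{hyp},
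$$\sum_{y\in\Lambda}\P(y\text{ is noisy})\le\frac{C\,\ee(R/16)}{S(R)\log R}=o(|\Lambda|).$$
By independence, the number $L'$ of points that are both large and noisy has mean $o(q|\Lambda|)$. Hence $\P(L'<q|\Lambda|/2)\to1$.

So, with probability tending to $1$, some $y\in\Lambda$ is large and not noisy. By \eqref{size}, the pair $(y,\eps_y)$ then satisfies \eqref{Ohj} as soon as $R$ is large enough. The number $\P(u\in\oo(h,j))$ does not depend on $R$, so it is equal to $1$.
\end{proof}

\subsection{Rareness of signals with strange partners}

\begin{proof}[Proof of Theorem B]
Fix $\phi\in L^2(E)$, non-zero almost everywhere on $E$, and put
\begin{equation}\label{probe}
S=\sum_{n\ge1}2^{-n}R_n^{-d}\,\chi_{[0,R_n]},\qquad R_n=\exp(2^n).
\end{equation}
Then $S$ is positive and non-increasing, $\int_\Gamma S(|y|)dy<\infty$, and $R_n^dS(R_n)\log R_n\ge1$. For any $u_0\in L^2(E)$ we have $\ee(R)\to0$, because $\E\norm u^2<\infty$. So \eqref{hyp} holds, and Theorem \ref{noise} gives
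$$\P\bigl(u_0+\phi Z\in\gG(E)\bigr)=1\qquad\text{for every }u_0\in L^2(E).$$
Thus $\gG(E)$ contains almost all elements of $L^2(E)$. Replacing $\phi$ by $\phi/n$ and letting $n\to\infty$, we see that $\gG(E)$ is also dense. We conclude with Lemma \ref{Gdelta}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We combine Theorem B with Lemma \ref{connected}. Case (i) corresponds to $E=\R^d$, and the first part of (ii) to a connected open set $E$. The second part of (ii) follows from the first, since $|A(\widehat u)(x,y)|=|A(u)(-y,x)|$ and the Fourier transform preserves trivial partners. For (iii) we take $E=\T^d$ and note that, by \eqref{cross}, $|A(u)(x,k)|=|\mathcal A(\widehat u)(k,x)|$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $S(r)=(1+r^2)^{-\kappa-d/2}$, and
$$\E|\widehat u(\xi)|^2=|\widehat{u_0}(\xi)|^2+\int_\Gamma|\widehat\phi(\xi-y)|^2S(|y|)\,dy .$$
If $|\xi|>R$, then $|\xi-y|>R/2$ or $|y|>R/2$. It follows that $\ee(R)=O(R^{-2\kappa})$. On the other hand, $R^dS(R)\log R$ is comparable to $R^{-2\kappa}\log R$. So \eqref{hyp} holds, and we conclude with Theorem \ref{noise} and Lemmas \ref{Gdelta} and \ref{connected}.
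\end{proof}

\begin{remark}\label{sobolev}
Let $\kappa>0$. Replace $R_n^{-d}$ by $R_n^{-d-2\kappa}$ in \eqref{probe}, and take $\phi=e^{-\pi|t|^2}$ on $\R^d$ or $\phi=1$ on $\T^d$. Then $\E\norm{\phi Z}_{H^\kappa}^2<\infty$. For $u_0\in H^\kappa(G)$ we have $\ee(R)=o(R^{-2\kappa})$, while $R_n^dS(R_n)\log R_n\ge R_n^{-2\kappa}$. So \eqref{hyp} holds again. Since $\gG(G)\cap H^\kappa(G)$ is a $G_\delta$ subset of $H^\kappa(G)$, the proof of Theorem B shows that almost all and quasi-all elements of $H^\kappa(G)$ have only trivial partners in $L^2(G)$.
\end{remark}

\section{Conclusion}

Signals with strange partners are dense, but they are negligible both in measure and in category. This holds for the continuous and for the discrete problem, and in every dimension. When the support is prescribed, the partners of a generic signal are exactly those produced by the multipliers in $\cc(E)$ and by trivial transformations.

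Our results do not describe the exceptional set itself, and they leave several questions open. We do not know whether this set is negligible for \emph{every} non-degenerate Gaussian measure on $L^2(\R)$. Our proof needs a noise that occasionally rises above the tail of the signal, and for the same reason it does not give prevalence in the Schwartz class. Nor does it apply to waveforms of constant modulus on an interval, which are not asymmetric.

Finally, the information that we use lies at arbitrarily large Doppler shifts, and we have obtained no stability estimate. For the waveforms of Theorem C, it would be interesting to know how accurately $u$ is determined by $|A(u)|$ on a large bounded region.

\begin{thebibliography}{PMSA}

\bibitem[Be]{Be} R. Beinert, \emph{One-dimensional phase retrieval with additional interference measurements}, arXiv:1604.04489.

\bibitem[BGJ]{BGJ} A. Bonami, G. Garrig\'os and Ph. Jaming, \emph{Discrete radar ambiguity problems}, Appl. Comput. Harmon. Anal. 23 (2007); arXiv:math/0509031.

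\bibitem[Bu]{Bu} H. F. Bueckner, \emph{Signals having the same ambiguity functions}, Technical report, General Electric, Schenectady, 1967.

\bibitem[dB]{dB} R. de Buda, \emph{Signals that can be calculated from their ambiguity function}, IEEE Trans. Inform. Theory 16 (1970), 195--202.

\bibitem[Ch]{Ch} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. 13 (1972), 255--260.

\bibitem[DJLT]{DJLT} J. de Dios Pont, Ph. Jaming, L. Liehr and M. A. Taylor, \emph{Prescribed holes in the time frequency plane and ptychographic phase retrieval}, arXiv:2611.40713.

\bibitem[Fa]{Fa} A. Fannjiang, \emph{Absolute uniqueness of phase retrieval with random illumination}, Inverse Problems 28 (2012), 075008.

\bibitem[FKZ]{FKZ} S. Foss, D. Korshunov and S. Zachary, \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, Springer, 2011.

\bibitem[GJP]{GJP} G. Garrig\'os, Ph. Jaming and J.-B. Poly, \emph{Z\'eros de fonctions holomorphes et contre-exemples en th\'eorie des radars}, Actes des rencontres d'analyse complexe, Atlantique, Poitiers, 2000, 81--104.

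\bibitem[Gr]{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem[GKR]{GKR} P. Grohs, S. Koppensteiner and M. Rathmair, \emph{Phase retrieval: uniqueness and stability}, SIAM Rev. 62 (2020), 301--350.

\bibitem[HSY]{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem[Ja]{Ja} Ph. Jaming, \emph{Phase retrieval techniques for radar ambiguity problems}, J. Fourier Anal. Appl. 5 (1999).

\bibitem[PMSA]{PMSA} S. Pinilla, K. V. Mishra, B. M. Sadler and H. Arguello, \emph{Phase retrieval for radar waveform design}, arXiv:2201.11384.

\bibitem[Wi]{Wi} C. H. Wilcox, \emph{The synthesis problem for radar ambiguity functions}, MRC Technical Summary Report 157, 1960.

\bibitem[Wo]{Wo} P. M. Woodward, \emph{Probability and Information Theory, with Applications to Radar}, Pergamon, 1953.

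\end{thebibliography}
\end{document}
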